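# Critical velocities of spin-orbit coupled Bose-Einstein condensates in a translating optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A translating optical lattice destabilizes a spin-orbit coupled Bose-Einstein condensate at a speed that depends on the direction of motion. Here we solve the mean-field stability problem in the shallow-lattice limit, for arbitrary nonzero Raman parameters and repulsive interactions of any strength. We obtain both critical velocities exactly, prove that the one on the roton side is always smaller, and find the leading growth rate at all but a discrete set of higher speeds. The onset can be a multiphoton process of arbitrarily high order. For weak interactions we also prove a sharp stability criterion at any lattice depth.

---

Raman dressing couples the spin of an atom to its motion and removes the Galilean invariance of a Bose-Einstein condensate (BEC) [1,2]. The excitation spectrum can develop a roton minimum on one side, and the Landau critical velocity then depends on direction [3–5]. Hamner *et al.* [6] observed a related asymmetry in the *dynamical* instability of a dressed BEC in a translating lattice. They reproduced it by solving the Bogoliubov-de Gennes (BdG) equations numerically for four detunings and weak interactions.

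For a scalar BEC, Wu and Niu [7] traced the lattice instability to a first-order Bragg resonance, which creates a pair of quasiparticles [8]. They found numerically that it always begins with period doubling. Rigorous results exist for real scalar standing waves [9]. With spin-orbit coupling, stability has been analyzed for uniform currents [10], for static lattices [11], and for special exact solutions at the zone edge [12]. To our knowledge, neither the critical velocities in the setting of Ref. [6] nor the general sign of their difference has been derived.

In this letter we derive both. The first-order resonance is not enough for this purpose, because a roton can bring processes of higher order into resonance sooner. A resonance also causes no growth unless its amplitude is nonzero. The central step is to prove that, at every order, the amplitude vanishes only at isolated velocities.

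We use the model and units of Ref. [6], in which $\hbar$, the atomic mass and the lattice wavevector $k_{\rm lat}$ equal one. In the frame of the lattice,

$$
i\partial_t\Psi=\left[H(p)-vp+U_0\sin^2z+c|\Psi|^2\right]\Psi,\qquad
H(k)=\frac{k^2}{2}+\Big(\gamma k+\frac\delta2\Big)\sigma_z+\frac\Omega2\sigma_x . \tag{1}
$$

Here $p=-i\partial_z$, the mean density is one, and $\gamma,\delta,\Omega,c>0$. Reversing $\delta$ exchanges the two directions. The lower band $E_-(k)$ of $H$ has its minimum at $k_0>0$, where the two bands are separated by $\Delta$. We follow the Bloch state that develops from this minimum as $\varepsilon=-U_0/4$ is turned on at fixed $v$. Its growth rate $\Gamma$ is the largest imaginary part of a BdG frequency, taken over all quasimomenta.

Without the lattice, the excitation energies $\omega_1(q)<\omega_2(q)$ are the nonnegative roots of

$$
R(q,\omega)=\left[x(x+2c)-\omega^2\right](D^2-y^2)-2Bx\left[\omega y+D(x+c)\right]+B^2x^2 , \tag{2}
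$$

where $x=q^2/2$, $D=x+\Delta$, $y=\omega-2k_0q$ and $B=2\gamma^2\Omega^2/\Delta^2$. A $2n$-photon process can create two quasiparticles when

$$
\omega_\alpha(q)+\omega_{\alpha'}(\pm2n-q)=2n|v| , \tag{3}
$$

with the sign of $v$. We therefore define

$$
v_n^\pm=\frac1{2n}\min_q\left[\omega_1(q)+\omega_1(\pm2n-q)\right],\qquad v^\pm=\min_{n\ge1}v_n^\pm . \tag{4}
$$

**Theorem 1.** *Let $\gamma,\delta,\Omega,c>0$ be arbitrary.*

*(i) For every $n$, $0<v_n^-<v_n^+$. Moreover $0<v^-<v^+$.*

*(ii) On any compact interval of velocities inside $(-v^-,v^+)$, the Bloch state exists and has $\Gamma=0$ once $|\varepsilon|$ is small enough.*

*(iii) For $v$ outside $[-v^-,v^+]$, with finitely many exceptions in each bounded interval,*

$$
\Gamma=\left[T(v)+o(1)\right]|\varepsilon|^{n(v)}\quad(\varepsilon\to0),\qquad T(v)>0 . \tag{5}
$$

*Here $n(v)$ is the least $n$ with $v_n^\pm<|v|$, and $T(v)$ is given by the finite recursion (S7)–(S9).*

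The speeds at which stability is first lost thus tend to $v^-$ and $v^+$ as $U_0\to0$, and the asymmetry seen in Ref. [6] has the same sign for all parameters. Far above threshold the asymmetry disappears. There $n(v)=1$, and in both directions

$$
T(v)\sim\frac{c\,(1+k_0/\gamma)}{2v^2}\qquad(|v|\to\infty). \tag{6}
$$

Complete proofs are in the Supplementary Materials. They use two ideas from the work of Berti, Corsi, Maspero and Ventura on water waves [13]: only the highest harmonic at each order enters the amplitude, and an analytic amplitude can be tested in a limit. Those authors vary the water depth and must exclude isolated depths. We continue along the resonance (3) itself, so that no value of $\gamma$, $\delta$, $\Omega$ or $c$ is excluded. At large momentum the amplitude reduces either to a Mathieu gap coefficient or to the Laguerre sum $L_n(4n)+L_{n-1}(4n)$. Neither vanishes.

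The minimum over $n$ in Eq. (4) cannot be truncated at any fixed order. Take $2\gamma$ to be any odd integer and let $\delta,\Omega\to0$. The onset in the negative direction is then the emission of two rotons at order $n=2\gamma$, and $v^-/v^+\to0$.

Higher orders already matter for the parameters of Ref. [6], namely $\gamma=1.96$ and $\Omega=2E_{\rm Ram}$ with $E_{\rm Ram}=\gamma^2/2$. The single-particle energy $\omega_0(q)=E_-(k_0+q)-E_-(k_0)$ obeys $\omega_0\le\omega_1\le\omega_0+c$. Inserting $\omega_0$ in Eq. (4) therefore underestimates $v_n^\pm$ by at most $c/n$. Evaluation by hand, with the velocity unit 2.11 mm/s, gives:

| $\delta/E_{\rm Ram}$ | $v_1^+$ (mm/s) | $v_1^-$ (mm/s) | $v_2^-$ (mm/s) |
|---|---|---|---|
| 3.2 | 1.02 | 1.00 | 1.93 |
| 1.6 | 0.99 | 0.92 | 1.43 |
| 0.8 | 0.95 | 0.82 | 0.74 |
| 0.4 | 0.92 | 0.74 | 0.39 |

For the two smaller detunings the four-photon channel opens before the two-photon channel. By the bound $c/n$, this remains true at the value $c=0.05$ used in Ref. [6]. These are the detunings at which the measured asymmetry was clearest. In the last row one member of the pair lies near $-k_0$, which may explain the population reported there. The comparison is qualitative, since the table refers to $U_0\to0$ and the experiment used a trap and a finite depth.

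Finite depths can be treated when the interaction is weak. Let $\mathcal E(\kappa)$ be the lowest Bloch band of Eq. (1) at $c=0$ and quasimomentum $k_0+\kappa$. Put $\mathcal D(\kappa)=\mathcal E(\kappa)+\mathcal E(-\kappa)-2\mathcal E(0)$. Wu and Niu identified $\mathcal D=0$ as the resonance condition of the scalar gas [7]. We show that spin overlaps can never cancel this resonance.

**Theorem 2.** *For any $U_0\ne0$ and any $v$, the band $\mathcal E$ is nondegenerate. Assume $\mathcal E''(0)\neq0$, and consider the Bloch state that develops from its $\kappa=0$ state as $c$ is turned on. If $\mathcal D>0$ on $0<\kappa\le1$, then $\Gamma=0$ for small $c>0$. If $\mathcal D<0$ somewhere, then $\liminf_{c\to0^+}\Gamma/c>0$.*

In conclusion, we have determined the stability window of a spin-orbit coupled BEC in a shallow translating lattice, together with the growth rate outside it. The results concern linear stability in the one-dimensional mean-field model. Theorem 1 does not cover the band edges themselves, and it gives no explicit bound on the admissible depth. Equation (5) suggests a direct test: at small detuning, the growth rate should scale as a higher power of the depth for $-v_1^-<v<-v^-$, and linearly beyond.

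# Supplementary Materials

## Excitations of the uniform condensate

Since $E_-(k)<E_-(-k)$ for $k>0$ and $E_-'(0)<0$, the minimum has $k_0>0$. Let $\chi$ be its real unit spinor, and define

$$
A(q)=H(k_0+q)-E_-(k_0)=\tfrac12q^2+qJ+A_0,\qquad J=k_0+\gamma\sigma_z .
$$

The condition $E_-'(k_0)=0$ gives $\chi^T\sigma_z\chi=-k_0/\gamma$ and $\Delta=2\gamma^2+\delta\gamma/k_0$. Put $\beta=\gamma\Omega/\Delta$, so that $k_0^2+\beta^2=\gamma^2$ and $B=2\beta^2$. In the basis $(\chi,\chi_\perp)$,

$$
A(q)=\begin{pmatrix}x&\beta q\\ \beta q&D+2k_0q\end{pmatrix},\qquad
D\pm2k_0q=\tfrac12(q\pm2k_0)^2+B+\frac{\delta\gamma}{k_0}. \tag{S1}
$$

Hence $A(q)>0$ for $q\ne0$. The BdG problem is $M(q)X=\omega\tau X$, with

$$
M(q)=\begin{pmatrix}A(q)&0\\0&A(-q)\end{pmatrix}+c\,\Phi_0\Phi_0^T,\qquad
\Phi_0=\begin{pmatrix}\chi\\\chi\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

After reordering, $M-\omega\tau$ is tridiagonal. Its diagonal is $(d_+,\,x+c-\omega,\,x+c+\omega,\,d_-)$, where $d_\pm=D\mp y$, and its off-diagonal is $(\beta q,\,c,\,-\beta q)$. Its determinant is Eq. (2).

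For $q\neq0$ we have $M>0$. The four roots $\omega_\alpha(q)$ and $-\omega_\alpha(-q)$ are therefore real and semisimple, and each has the sign of its norm $X^T\tau X$. They are distinct, because a tridiagonal matrix with nonzero off-diagonal entries has a kernel of dimension at most one. Near the origin,

$$
R=\Delta^2(c_s^2q^2-\omega^2)+\text{quartic and higher terms},\qquad c_s^2=c(1-B/\Delta)>0 . \tag{S2}
$$

The variational formula $\omega_1=\min\{X^TMX:X^T\tau X=1\}$ gives

$$
\omega_0(q)\le\omega_1(q)\le\min\left\{\omega_0(q)+c,\ \sqrt{x(x+2c)},\ D+2k_0q\right\}. \tag{S3}
$$

For the lower bound, write $X=(u,w)$ and note that $X^TMX\ge u^TA(q)u$ and $|u|\ge1$. For the upper bounds take, in turn, $w=0$ with $u$ the lower-band spinor, both $u$ and $w$ parallel to $\chi$, and $X=(\chi_\perp,0)$. In particular $v_n^\pm>0$ and $v_n^\pm\to\infty$, so all minima in Eq. (4) are attained.

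### Ordering of the critical velocities

**Lemma 1.** *For $q>0$, $\omega_1(-q)<\omega_1(q)$ and $\omega_1'(q)>0$.*

*Proof.* Let $\omega=\omega_1(q)$. By Eqs. (2) and (S3),

$$
R(q,\omega)-R(-q,\omega)=8k_0q\omega\left[x(x+2c)-\omega^2+Bx\right]>0 .
$$

Thus $R(-q,\omega)<0<R(-q,0)$, which proves the first claim.

At this root $M-\omega\tau\ge0$, so $d_\pm>0$. With $f_\pm=x(1-B/d_\pm)\mp\omega$,

$$
R=d_+d_-\left[f_+f_-+c(f_++f_-)\right].
$$

We have $f_->0$, since it is a Schur complement of $A(-q)+\omega>0$. Then $R=0$ gives $-f_-<f_+<0$. Hence $a=(f_-+f_+)/2$ and $b=(f_--f_+)/2$ are positive, and

$$
R=2a\,d_+d_-(c-C),\qquad C=\frac{b^2}{2a}-\frac a2=-\Big(\frac1{f_+}+\frac1{f_-}\Big)^{-1}.
$$

At the first positive root, $\partial_\omega R<0$. It therefore suffices to prove $C'<0$, where a prime now denotes $\partial_q$ at fixed $\omega$. Put $r=y/D\in(-1,1)$ and $N=D(1-r^2)$. Then

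$$
a=x\Big(1-\frac BN\Big),\qquad \frac bq=\frac\omega q+\frac{Bqr}{2N},\qquad N'=q(1+r^2)+4k_0r ,
$$

and $a>0$ implies $N>B$.

Suppose $r\ge0$. Then $N'>0$ and $r'<0$. Since $r\le\omega/D$,

$$
(b/q)'\le-\omega/q^2+r/2<0 .
$$

Both terms of $C=(b/q)^2/(1-B/N)-a/2$ have negative derivative.

Suppose $r<0$. Equation (S1) gives $d_+>d_->B+\omega+\frac12(q-2k_0)^2$. Therefore

$$
f_+'=q(1-B/d_+)+xB(q+2k_0)/d_+^2>0 .
$$

From $f_+<0$ we get $\omega>x(1-d_-/d_+)>xr^2$. Also $N>d_-$ and $N'\ge2|r|(q-2k_0)$. Consequently

$$
N(N-B)>B\left[\omega+\tfrac12(q-2k_0)^2\right]\ge Bq|r|\,|q-2k_0|\ge-\tfrac12BqN' .
$$

This says that $a'=qN^{-2}\left[N(N-B)+BqN'/2\right]>0$. Finally,

$$
C'=-C^2\left(f_+'/f_+^2+f_-'/f_-^2\right)\le-2C^2a'/f_-^2<0 .\qquad\square
$$

By monotonicity, a minimizer $q$ for $v_n^+$ lies in $[0,2n]$. Otherwise one of the two momenta exceeds $2n$, and $q=0$ does better. Reversing both momenta then strictly lowers the pair energy. This proves Theorem 1(i).

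### Onset at high order

Let $2\gamma$ be an odd integer and let $\delta,\Omega\to0$ at fixed $c$. Then $\beta\to0$, $k_0\to\gamma$ and $\Delta\to2\gamma^2$. The last bound in Eq. (S3) gives $\omega_1(-2\gamma)\to0$, so $v^-_{2\gamma}\to0$.

On the other hand, $\omega_0(q)\to\frac12\min\{q^2,(q+2\gamma)^2\}$ locally uniformly, with uniform quadratic growth. The only nonzero even integer that is a sum of two zeros of this function is $-4\gamma$. All other $v_n^\pm$ therefore stay bounded away from zero.

## Stability analysis of the Bloch state

Remove the factor $e^{ik_0z}$ and absorb constants in $\mu$. The periodic part $\phi$ of the Bloch state obeys

$$
\left[A(p)-vp+2\varepsilon\cos2z+c(|\phi|^2-1)-\mu\right]\phi=0 . \tag{S4}
$$

We solve this, with mean density one, among $H^2$ functions with real Fourier coefficients. At $(\phi,\mu,\varepsilon)=(\chi,0,0)$ the linearization acts on the harmonics $\pm j$ as $M(2j)-2jv\tau$. This matrix is invertible except at the *band edges*, where $2jv=\omega_\alpha(2j)$ for some $j\ne0$. The band edges form a discrete set outside $(-v^-,v^+)$. The zeroth harmonic, together with $\mu$ and the normalization, gives an invertible block because $\Delta>0$.

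Away from the band edges, the implicit function theorem thus yields a solution analytic in $(\varepsilon,v)$. By induction, its $\varepsilon^l$ coefficient contains only harmonics $|j|\le l$.

The BdG equation at quasimomentum $\kappa$ (mod 2) and frequency $\nu$ is

$$
\left[M(p)-(\nu+vp)\tau+W\right]\begin{pmatrix}u\\w\end{pmatrix}=0, \tag{S5}
$$

where

$$
W=2\varepsilon\cos2z-\mu+c(|\phi|^2-1)+c(\Phi\Phi^\dagger-\Phi_0\Phi_0^T),\qquad\Phi=(\phi,\phi^*).
$$

In the Fourier basis $W$ is real and symmetric. The next three steps adapt the standard Krein analysis [14] and analytic perturbation theory [15].

**Step 1: location of complex frequencies.** If $\nu$ is not real, then $\|u\|=\|w\|$. Pair the two rows of Eq. (S5) with $u$ and $w$. Since $A(\pm p)\mp vp$ is bounded below and the other terms are bounded, this bounds ${\rm Re}\,\nu$ from both sides and also bounds ${\rm Im}\,\nu$. The normalized eigenvectors are then bounded in $H^2$.

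As $\varepsilon\to0$, with $v$ in a compact set free of band edges, a subsequence converges to an unperturbed eigenvector of zero $\tau$-norm. Complex frequencies can therefore accumulate only at $(\kappa,\nu)=(0,0)$, or where modes of opposite norm collide. The latter condition is Eq. (3).

**Step 2: the Goldstone mode.** Away from the band edges, exactly two frequencies lie near zero for small $(\kappa,\varepsilon)$. They are the roots of a monic quadratic with real analytic coefficients. The map $(u,w)\mapsto(w^*,u^*)$ shows that the spectrum at $-\kappa$ is minus that at $\kappa$. The discriminant is therefore even in $\kappa$.

At $\kappa=0$ the phase mode $(\phi,-\phi^*)$ makes one root zero, and by symmetry the other is zero too. The discriminant is thus $\kappa^2$ times an analytic function. By Eq. (S2), that function equals $4c_s^2>0$ at $\kappa=\varepsilon=0$. Both roots stay real, locally uniformly in $v$.

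For $-v^-<v<v^+$, Eq. (3) has no solution. Steps 1 and 2 then prove Theorem 1(ii).

**Step 3: a collision of exactly two modes.** Let the modes have norms $+1$ and $-1$ and frequencies $\nu_X(\kappa)$ and $\nu_Y(\kappa)$. Eliminating their $\tau$-orthogonal complement leaves a symmetric analytic $2\times2$ matrix $S$, which is real for real arguments. Its diagonal entries are

$$
S_{11}=\nu_X-\nu+O(\varepsilon),\qquad S_{22}=\nu-\nu_Y+O(\varepsilon),
$$

and they vanish at real frequencies $\tilde\nu_X$ and $\tilde\nu_Y$. Suppose $S_{12}=\varepsilon^n[T+o(1)]$, with the bracket analytic near the collision. Then $\det S=0$ reads

$$
(\nu-\tilde\nu_X)(\nu-\tilde\nu_Y)=-\varepsilon^{2n}\left[T+o(1)\right]^2 . \tag{S6}
$$

Hence $|{\rm Im}\,\nu|\le|\varepsilon|^n(|T|+o(1))$. If $\nu_X-\nu_Y$ changes sign, then $\tilde\nu_X=\tilde\nu_Y$ at a nearby $\kappa$. There the contraction principle gives roots $\nu=\tilde\nu_X\pm i\varepsilon^n[T+o(1)]$, so the bound is attained.

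## Multiphoton amplitudes

At a resonance (3), set $G=2\,{\rm sgn}\,v$, $Q=nG$ and $p_j=q-Q+jG$. The positive-norm mode $X$ has momentum $p_n=q$, and the negative-norm mode $Y$ has momentum $p_0=q-Q$.

Put $\zeta=\varepsilon e^{iGz}$. Let $\psi(\zeta)$ and $\tilde\psi(\zeta)$ collect the terms $\varepsilon^le^{ilGz}$ of $\phi$ and $\phi^*$. The highest harmonic of a product is the product of the highest harmonics. Equation (S4) therefore gives, as formal power series,

$$
\begin{aligned}
\left[A(p)-vp+\zeta+c(\tilde\psi^T\psi-1)\right]\psi&=0,\\
\left[A(-p)+vp+\zeta+c(\tilde\psi^T\psi-1)\right]\tilde\psi&=0,
\end{aligned} \tag{S7}
$$

with $\psi(0)=\tilde\psi(0)=\chi$. Order $l$ is solved by inverting $M(lG)-lGv\tau$, so all coefficients are rational in $v$. The corresponding part of $W$ is

$$
\sum_{l\ge1}W_l\zeta^l=\zeta+c(\tilde\psi^T\psi-1)+c\left[\begin{pmatrix}\psi\\\tilde\psi\end{pmatrix}\begin{pmatrix}\tilde\psi\\\psi\end{pmatrix}^{T}-\Phi_0\Phi_0^T\right]. \tag{S8}
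$$

Expand $S_{12}$ in a Neumann series in $W$. Reaching $p_n$ from $p_0$ costs at least $\varepsilon^n$. At that order only monotone paths built from the $W_l$ contribute, and their sum is

$$
T_n=X^T\sum_{l=1}^nW_lY_{n-l},\qquad
Y_j=-\left[M(p_j)-(\nu+vp_j)\tau\right]^{-1}\sum_{l=1}^jW_lY_{j-l}, \tag{S9}
$$

where $Y_0=Y$ and $0<j<n$. The coefficient $T(v)$ in Eq. (5) is the largest value of $|T_n|\,|X^T\tau X\cdot Y^T\tau Y|^{-1/2}$ over the resonances of order $n(v)$.

### Continuation along a resonance

By Eq. (S2), the two gapless roots continue analytically through $q=0$, where each changes sign. The spectrum thus consists of four real analytic branches on the whole line. One is positive, one is negative, and the two gapless branches have opposite signs. The kernel on each branch is one-dimensional, even at $q=0$, so it has an analytic Euclidean unit vector. We use these vectors in Eq. (S9).

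For large $|q|$, the $u$ and $w$ blocks are separated by about $q^2$ and the two spin states by $2\gamma|q|$, while all couplings are bounded. Each branch therefore has the form $\pm q^2/2+{\rm const}\cdot q+{\rm const}+O(1/q)$. Its vector tends to $(\mathbf e,0)$ or $(0,\mathbf e)$, according to the sign, where $\mathbf e$ is an eigenvector of $\sigma_z$. Branches of equal sign differ by $2\gamma|q|+O(1)$.

Fix $G$, $n$ and the branches $\lambda_X,\lambda_Y$ of a resonance. For all real $q$ define

$$
v(q)=\frac{\lambda_X(q)-\lambda_Y(q-Q)}{Q},\qquad \nu(q)=\lambda_X(q)-q\,v(q).
$$

Any third mode, on a branch $\lambda_Z$ at momentum $p_j$ with $j\in\mathbb Z$, is detuned by

$$
\lambda_Z(p_j)-(1-j/n)\lambda_Y(q-Q)-(j/n)\lambda_X(q). \tag{S10}
$$

**Lemma 2.** *None of the functions $v'(q)$, (S10) and $T_n(q)$ vanishes identically.*

At the original resonance $\lambda_X>0>\lambda_Y$. There are thus two cases. Either both modes lie on the same gapless branch, or $\lambda_X>0>\lambda_Y$ at one end of the line.

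### Both modes on one branch

Let $q$ tend to the end where the branch is positive. Then $v=q+O(1)$. The detuning (S10) tends to $-2j(n-j)\ne0$ on this branch and diverges on the others.

The nonconstant coefficients of $\psi$ and $\tilde\psi$ are $O(1/v)$. Hence $W_1\to1$ and $W_l\to0$ for $l>1$. Each inverse in Eq. (S9) tends to the projector on $(\mathbf e,0)$ divided by $-2j(n-j)$. Therefore

$$
|T_n|\to\frac{2^{1-n}}{[(n-1)!]^2}\neq0 .
$$

Pair creation has been continued into Bragg scattering of a fast atom, and the limit is the Mathieu gap coefficient [16].

### Modes on different branches

Let $q$ tend to an end where $X\to(\mathbf e,0)$ and $Y\to(0,\mathbf e')$. Now $v=q^2/Q+O(q)$. The detuning (S10) equals $(\pm1+1-2j/n)q^2/2+O(q)$. Its leading term cancels only for the second positive branch at $j=n$ and the second negative branch at $j=0$. In those cases its modulus is $2\gamma|q|+O(1)$. All detunings thus diverge.

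To find $T_n$, insert the series (S8) and $e^{ip_0z}\sum_jY_j\zeta^j$ in Eq. (S5). By Eq. (S9), the left side begins with $e^{ip_0z}\varrho\,\zeta^n$ for some vector $\varrho=(\varrho_u,\varrho_w)$. For any choice of $Y_n$, we have $T_n=X^T\varrho$. Only orders up to $n$ are involved, and all estimates below refer to these finitely many coefficients.

We remove the large terms by an exact change of variables. Put

$$
\xi=\frac{2\zeta}{v^2},\qquad s=\sqrt{1-\xi},\qquad P=s^{-1/2}e^{\Sigma},\qquad\tilde P=s^{-1/2}e^{-\Sigma}.
$$

Here $\Sigma$ is the series without constant term that solves

$$
G\xi\,\partial_\xi\Sigma=v(1-s)+J(s^{-1}-1).
$$

Then $e^{-\Sigma}(p+J-v)e^{\Sigma}=p-vs+J/s$. Completing the square in $A(p)-vp$ gives

$$
e^{-\Sigma}\left[A(p)-vp+\zeta\right]e^{\Sigma}
=-v\,s^{1/2}p\,s^{1/2}+\frac{p^2}2+\frac J2\{p,s^{-1}\}+\frac{J^2}2(s^{-2}-1)+e^{-\Sigma}A_0e^{\Sigma}.
$$

As a function of $\xi$, the last term is independent of $v$, because the part of $\Sigma$ proportional to $v$ is scalar. Hence

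$$
\tilde P\left[A(p)-vp+\zeta\right]P=-vp+\tfrac12s^{-1/2}p^2s^{-1/2}+\mathcal R, \tag{S11}
$$

where $\mathcal R$ is a first-order operator independent of $v$. The same holds with $p\to-p$ and $P\leftrightarrow\tilde P$.

Write $\psi=PF$ and $\tilde\psi=\tilde P\tilde F$. Since $\tilde P^TP=s^{-1}$, the velocity enters the transformed Eqs. (S7) only through $\mp vp$. Induction on the order in $\xi$ gives $F,\tilde F=\chi+O(1/v)$.

Next set $k=-\nu/v=q-Q/2+O(1/q)$. Choose $\Theta$ with $\partial_z\Theta=k/s$, so that $e^{i\Theta}$ is $e^{ikz}$ times a series with constant term one. Substitute

$$
u=v^{-1}e^{i\Theta}P\hat u,\qquad w=e^{i\Theta}\tilde P\hat w .
$$

Multiply the two rows of Eq. (S5) by $e^{-i\Theta}\tilde P$ and $v^{-1}e^{-i\Theta}P$. The terms in $\nu/s$ cancel, and $k^2/v\to Q$. By Eq. (S11), the rows become

$$
\Big(-p+\frac Q{2s^3}\Big)\hat u+\frac c{s^2}\chi\chi^T\hat w
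\qquad\text{and}\qquad
\Big(p+\frac Q{2s^3}\Big)\hat w, \tag{S12}
$$

up to coefficients of order $1/q$. On the term of order $\xi^j$, the operator $p$ equals $-Q/2+jG+O(1/q)$.

The diagonal factors at order $j$ tend to $(n-j)G$ in the first row and to $jG$ in the second. The coefficients of $\hat u$ with $j<n$ therefore converge to those of the limiting system. We use the freedom in $Y_n$ to set the $n$th coefficient of $\hat u$ to zero and to solve the second row at order $n$. Then $\varrho_w=0$, and through order $n$,

$$
\hat w\to e^{-iQz/2}h(\xi)\,\mathbf e',\qquad
h=\exp\Big[-\frac n2\int_0^\xi(s^{-3}-1)\frac{d\xi}{\xi}\Big].
$$

The $\xi^n$ coefficient of the first row is $(v^2/2)^n\varrho_u$. Multiply the limiting first row by $e^{iQz/2}h\,\xi^{-n}$. Its $\hat u$ part becomes $-G\xi\partial_\xi(e^{iQz/2}h\,\xi^{-n}\hat u)$, which has no constant term. Taking the constant term therefore gives

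$$
\Big(\frac{v^2}2\Big)^nT_n\to c\,(\mathbf e\cdot\chi)(\mathbf e'\cdot\chi)\,K_n,\qquad K_n=[\xi^n]\,\frac{h^2}{s^2}, \tag{S13}
$$

where $[\xi^n]$ denotes the Taylor coefficient. Both overlaps are nonzero because $\Omega\neq0$.

To evaluate $K_n$ as a residue, put $1/s=1+2t$. Then

$$
\frac{d\xi}\xi=\frac{dt}{t(1+t)(1+2t)},\qquad \xi^{-n}h^2=\Big(\frac{1+t}{4t}\Big)^ne^{-4nt}.
$$

The Laguerre polynomials satisfy $L_j(a)=[t^j](1+t)^je^{-at}$. Therefore

$$
K_n=4^{-n}[t^n](1+2t)(1+t)^{n-1}e^{-4nt}=4^{-n}\left[L_n(4n)+L_{n-1}(4n)\right].
$$

For $\ell_j=(-1)^jL_j(4n)$, the three-term recurrence reads

$$
(j+1)(\ell_{j+1}-\ell_j)=(4n-4j-2)\ell_j+j(\ell_j-\ell_{j-1}),\qquad\ell_0=1 .
$$

It implies $0<\ell_0<\ell_1<\dots<\ell_n$. Thus $K_n=(-4)^{-n}(\ell_n-\ell_{n-1})\ne0$, which completes the proof of Lemma 2. $\square$

### Growth rates above threshold

For $v$ in a bounded interval, Eq. (3) confines $n$ and $q$ to bounded sets. Only finitely many third modes can then share the frequency $\nu$. The functions in Lemma 2 are real analytic on the line, or ratios of such functions, so they have finitely many zeros in the relevant range.

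Exclude the corresponding velocities, the band edges, and the values $\pm v_n^\pm$. Every remaining velocity has finitely many resonances. Each involves exactly two modes, has $T_n\neq0$, and has a sign change of $\nu_X-\nu_Y=Q[v(q)-v]$.

By continuity, a resonance of order $n$ exists exactly when $|v|>v_n^\pm$. Steps 1–3 now prove Theorem 1(iii).

As $|v|\to\infty$, all first-order resonances move to large $|q|$, and all four choices of $(\mathbf e,\mathbf e')$ occur. Equation (S13), with $K_1=-1/2$ and $\max(\mathbf e\cdot\chi)^2=(1+k_0/\gamma)/2$, gives Eq. (6).

## Lattices of arbitrary depth

In the basis of plane waves and $\sigma_z$ eigenstates, the single-particle Bloch Hamiltonian has off-diagonal entries $\varepsilon$ and $\Omega/2$ on a connected ladder. Both can be made negative by conjugating with $\sigma_z$ and, if necessary, translating by half a period. These operations preserve the interaction.

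The semigroup of this Hamiltonian is then positivity improving. By the Perron-Frobenius theorem [17], its lowest eigenvalue is simple and its eigenvector $\varphi_\kappa$ has strictly positive components. We normalize $\varphi_\kappa$ to mean density one and write $\langle\cdot\rangle$ for the cell average. It follows that

$$
I(\kappa)=\left\langle(\varphi_\kappa^\dagger\varphi_0)(\varphi_{-\kappa}^\dagger\varphi_0)\right\rangle>0 ,
$$

since this is a sum of products of positive numbers.

Simplicity also gives a nonlinear Bloch state analytic in $c$. Steps 1 and 3 apply with $c$ as the small parameter. At $c=0$, the lowest positive-norm frequency is $\mathcal E(\kappa)-\mathcal E(0)$, and the highest negative-norm frequency is $\mathcal E(0)-\mathcal E(-\kappa)$. They differ by $\mathcal D(\kappa)$, and their coupling is $S_{12}=c[I(\kappa)+o(1)]$.

Near the origin put $\nu=\mathcal E'(0)\kappa+\hat\nu$, and abbreviate $\mathcal E''=\mathcal E''(0)$ and $I=I(0)$. For $\hat\nu=O(\kappa^2+c)$,

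$$
S=\begin{pmatrix}\frac12\mathcal E''\kappa^2+cI-\hat\nu&cI\\ cI&\frac12\mathcal E''\kappa^2+cI+\hat\nu\end{pmatrix}+o(\kappa^2+c).
$$

By Rouché's theorem both roots lie in this range. As in Step 2, their discriminant is analytic in $(\kappa^2,c)$ and divisible by $\kappa^2$. It therefore equals

$$
\kappa^2\left[\mathcal E''(\mathcal E''\kappa^2+4cI)+o(\kappa^2+c)\right]. \tag{S14}
$$

If $\mathcal D>0$ on $(0,1]$, then $\mathcal E''>0$ and (S14) is nonnegative. There is no other collision of opposite norms, so $\Gamma=0$ for small $c$.

If $\mathcal E''<0$, take $\kappa^2=2cI/|\mathcal E''|$ in (S14). This gives ${\rm Im}\,\nu=cI+o(c)$.

If $\mathcal E''>0$ but $\mathcal D<0$ somewhere, then $\mathcal D$ changes sign at some $\kappa_*\in(0,1)$. Exactly two modes collide there, because the lowest band is simple. Step 3 gives ${\rm Im}\,\nu=cI(\kappa_*)+o(c)$. This proves Theorem 2. $\square$
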